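\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Hydrodynamics with spin and torsion to all orders in derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the constitutive relations of a charged relativistic fluid with a spin current on a background with torsion, to all orders in derivatives, in any dimension $d\geq 3$, and with no assumption on parity or time reversal. The terms which spin and torsion add to an ordinary fluid are given without redundancy and are counted in closed form. The second law requires a hydrostatic partition function and positive semi-definiteness of a finite matrix of Kubo coefficients. Given the partition function, it holds to all orders once that matrix is positive definite. The matrix contains second order transport coefficients, so that non negative viscosities and conductivity do not suffice. This settles a conjecture of Gallegos, G\"ursoy and Yarom.
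\end{abstract}

\section{Introduction}
\label{S:intro}

A hydrodynamic theory is specified by its conservation laws and by constitutive relations, which express the currents in a derivative expansion. Symmetry allows a rapidly growing number of terms in this expansion, and the local second law of thermodynamics decides which of them may occur. For ordinary fluids its verdict is known at all orders. Bhattacharyya \cite{Bhattacharyya} showed that an entropy current can be constructed once the constitutive relations are compatible with a hydrostatic partition function \cite{Banerjee,Jensen} and the first order viscosities and conductivity are positive. This result was developed into a classification of transport in \cite{HLR,Jain}, and a derivation of the second law from an effective action was given in \cite{GloriosoLiu}.

Measurements of hyperon polarization in heavy ion collisions \cite{STAR} have prompted much work on fluids with a spin current, see, e.g., \cite{Hattori,LSY,GGY0,Hongo,Biswas,Daher,ArmasJain}. Our starting point is the formulation of Gallegos, G\"ursoy and Yarom \cite{GGY}. There the spin current is defined as the response to background torsion, and both the contorsion and the spin chemical potential count as first order in derivatives. These authors obtained the parity preserving constitutive relations with the spin current and the symmetric stress tensor expanded to first order. Gallegos, Klein and Yarom \cite{GKY} have recently added parity violation and anomalies in $3+1$ dimensions, at the same order. The entropy analysis of \cite{GGY} stops before the first order spin current can be constrained. It was conjectured there that Bhattacharyya's result carries over, so that the partition function and the inequalities $\eta\geq 0$, $\zeta\geq 0$ exhaust the second law.

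In this work we remove the truncation. We collect the sources into $\phi=(g,A,K)$, with $K$ the contorsion, and the conjugate currents into $C=(t,J,S)$. Under two non degeneracy assumptions, stated in section \ref{S:setup}, we show the following for every $d\geq3$.
\begin{enumerate}
\item[(I)] Every fluid which obeys the second law is equivalent to one of the form
\begin{equation}
\label{E:main}
	C=C^{\circ}+\frac{1}{\sqrt{-g}}\frac{\delta}{\delta\phi}\int d^dx\sqrt{-g}\,\sum_i\chi_i(T,\mu)\,O_i+C_{nh}\,.
\end{equation}
Here $C^\circ$ is an ordinary fluid, the $O_i$ are a basis of contorsion dependent hydrostatic scalars, and $C_{nh}$ is a non hydrostatic term of a form specified in section \ref{S:nonhydrostatic}. For given $C^\circ$ there is no redundancy in \eqref{E:main}, and the number of coefficients at each order is given by \eqref{E:counts}.
\item[(II)] There is a finite symmetric matrix $Q(T,\mu)$, defined by the Kubo formula \eqref{E:Kubo}, such that the second law implies $Q\geq0$. Conversely, if $C^\circ$ satisfies the hydrostatic constraints and $Q>0$, then \eqref{E:main} obeys the second law to all orders. For singular $Q\geq0$ there is no general criterion involving finitely many orders.
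\item[(III)] The matrix $Q$ contains second order coefficients. For $d=4$, and for parity preserving fluids with $d>4$, its positivity amounts to eight inequalities in addition to those on the viscosities and the conductivity. The conjecture of \cite{GGY} is therefore false. It becomes true, for strictly positive viscosities and conductivity, if it is restricted to the coefficients retained in \cite{GGY} or to torsionless backgrounds.
\end{enumerate}

Several of our tools are borrowed. The off shell form of the second law goes back to \cite{Liu,Loganayagam}; see \cite{JainThesis} for a general account which allows for spin currents. Completing the entropy production to a square is due to \cite{Bhattacharyya}, and we use it in the operator form of \cite{Jain}. That the spin chemical potential is slaved to the other variables was observed at low orders in \cite{LSY,Hongo,GGY,GKY}. Our counting adapts the Hilbert series methods of \cite{HLMM}.

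We eliminate the spin chemical potential in section \ref{S:setup}. Statement (I) is derived in two steps, with the hydrostatic terms treated in section \ref{S:hydrostatics} and the remaining ones in section \ref{S:nonhydrostatic}. Statements (II) and (III) are the subject of section \ref{S:linear}. We extend the analysis to anomalous fluids in section \ref{S:anomalies} and to conformal fluids in section \ref{S:conformal}, and discuss its scope in section \ref{S:discussion}. Two appendices describe the independent data and the counting.

\section{The spin current and the spin chemical potential}
\label{S:setup}

\subsection{The equations of motion}

The spin connection is the sum of the torsion free one and the contorsion $K_{\lambda\mu\nu}=-K_{\lambda\nu\mu}$. Throughout, $\nabla$ is the torsion free derivative, $F=dA$, $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$ and $D=d-1$. Let $T^{\mu\nu}$, $S^{\lambda\mu\nu}$ and $J^\mu$ be the currents conjugate to the vielbein, the spin connection and the gauge field. Using $g_{\mu\nu}$ and $K_{\lambda\mu\nu}$ as the independent sources replaces $T^{\mu\nu}$ with
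\begin{equation}
\label{E:deft}
	t^{\mu\nu}=T^{\mu\nu}-\tfrac12\nabla_\lambda\left(S^{\lambda\mu\nu}-S^{\mu\lambda\nu}-S^{\nu\lambda\mu}\right)-S^{\lambda\mu}{}_{\rho}K_\lambda{}^{\nu\rho}\,.
\end{equation}
In terms of $t^{\mu\nu}$, the angular momentum equation of \cite{GGY} reads
\begin{equation}
\label{E:spinEOM}
	t^{[\mu\nu]}=0\,.
\end{equation}
The other equations of motion are $E\equiv(E_\nu,E_J)=0$, where
\begin{align}
\begin{split}
\label{E:EOM}
	E_\nu&=\nabla_\mu\Theta^\mu{}_\nu-F_{\nu\rho}J^\rho-\tfrac12S^{\alpha\beta\gamma}\nabla_\nu K_{\alpha\beta\gamma}\,,\qquad E_J=\nabla_\mu J^\mu\,,\\
	\Theta^\mu{}_\nu&=t^\mu{}_\nu+S^{\lambda\mu\rho}K_{\lambda\nu\rho}+\tfrac12S^{\mu\rho\sigma}K_{\nu\rho\sigma}\,.
\end{split}
\end{align}

The temperature $T$, chemical potential $\mu$, velocity $u^\mu$, metric and gauge field have order zero. Derivatives, the contorsion and the spin chemical potential $\mu^{\alpha\beta}$ have order one. By a local expression we mean a formal series of covariant, gauge invariant monomials ordered in this way, whose coefficients are smooth functions on an open set of states $(T,\mu)$. The Levi-Civita tensor is allowed. Differential operators are ordered in the same way. An operator whose order zero part is invertible can be inverted by a geometric series, a fact we will use repeatedly.

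We take the currents to be local expressions, subject to two assumptions.
\begin{enumerate}
\item[(A1)] At order zero $T^{\mu\nu}=\epsilon u^\mu u^\nu+P\Delta^{\mu\nu}$ and $J^\mu=nu^\mu$, with $dP=s\,dT+n\,d\mu$ and $\epsilon+P=Ts+\mu n\neq0$. The Jacobian $\partial(\epsilon,n)/\partial(T,\mu)$ is invertible.
\item[(A2)] The part of $T^{[\mu\nu]}$ at order one which is linear in the spin chemical potential, $\Sigma^{\mu\nu}{}_{\alpha\beta}\,\mu^{\alpha\beta}$, defines an invertible map $\Sigma$.
\end{enumerate}
For the fluids of \cite{GGY}, (A2) is the assumption $\sigma_m\sigma_M\neq0$ made there. Uncharged fluids are obtained by dropping $\mu$, $A$ and $J$ everywhere.

\subsection{Eliminating the spin chemical potential}

The spin current at order zero does not contain $\mu^{\alpha\beta}$. Hence \eqref{E:spinEOM} equates $\Sigma^{\mu\nu}{}_{\alpha\beta}\,\mu^{\alpha\beta}$ to first order terms which do not contain $\mu^{\alpha\beta}$, plus terms of higher order. By (A2) it can be solved iteratively, and has a unique formal solution $\mu^{\alpha\beta}=\mu_*^{\alpha\beta}$, which is a local expression in the other variables. After this substitution $t^{\mu\nu}$ is symmetric, the currents $C=(t,J,S)$ depend only on $T$, $\mu$, $u^\mu$ and $\phi$, and the equations of motion are $E=0$. The solutions, and the values of the currents on them, are unchanged. So is the question of whether an entropy current exists.

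Every such $C$ arises in this way, with any invertible $\Sigma$. One solves \eqref{E:deft} for $T^{\mu\nu}$ and adds $\Sigma^{\mu\nu}{}_{\alpha\beta}(\mu^{\alpha\beta}-\mu_{eq}^{\alpha\beta})$, where
\begin{equation}
\label{E:mueq}
	\mu_{eq}^{\alpha\beta}=u^\lambda K_\lambda{}^{\alpha\beta}-T\nabla^{[\alpha}\big(u^{\beta]}/T\big)
\end{equation}
is the equilibrium value of the spin chemical potential. It follows that no order of the derivative expansion fixes the signs of $\sigma_m$ and $\sigma_M$, which extends an observation of \cite{GGY}.

From now on we work with $C$, and write
\begin{equation}
	C\cdot\delta\phi=\tfrac12t^{\mu\nu}\delta g_{\mu\nu}+J^\mu\delta A_\mu+\tfrac12S^{\lambda\mu\nu}\delta K_{\lambda\mu\nu}\,.
\end{equation}
For $X=(\xi^\mu,\lambda)$ let $\delta_X\phi=(\mathcal{L}_\xi g,\,\mathcal{L}_\xi A+d\lambda,\,\mathcal{L}_\xi K)$. Expanding the Lie derivatives gives the identity
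\begin{equation}
\label{E:Bianchi}
	C\cdot\delta_X\phi=\nabla_\mu C^\mu[X]-X\cdot E\,,
\end{equation}
where $C^\mu[X]=\Theta^\mu{}_\nu\xi^\nu+(\lambda+\xi\cdot A)J^\mu$ and $X\cdot E=\xi^\nu E_\nu+(\lambda+\xi\cdot A)E_J$.

\subsection{Independent data and the second law}

We package the hydrodynamic variables into $B=(\beta^\mu,\Lambda)$, with $\beta^\mu=u^\mu/T$ and $\Lambda+\beta\cdot A=\mu/T$. A change of frame is a substitution $B\to B+\delta B$ with $\delta B$ local and of positive order. Two fluids are equivalent if a change of frame identifies their solutions and the currents on those solutions.

A configuration is hydrostatic if
\begin{equation}
	Y\equiv\delta_B\phi
\end{equation}
vanishes. We split $Y$ into $Y_\parallel=(u^\mu\delta_Bg_{\mu\nu},\,u^\mu\delta_BA_\mu)$ and the remaining components. Multiplied by $T$, the latter are
\begin{equation}
\label{E:defZ}
	Z=\Big(2\sigma_{\mu\nu}+\frac{2}{D}\theta\Delta_{\mu\nu}\,,\ V_\mu\,,\ \dot K_{\lambda\mu\nu}\Big)\,.
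\end{equation}
Here $\theta$ is the expansion, $\sigma_{\mu\nu}$ the shear, $V_\mu=T\Delta_\mu{}^\nu\nabla_\nu(\mu/T)-F_{\mu\nu}u^\nu$ and $\dot K=T\mathcal{L}_\beta K$. The last entry of $Z$ is of second order while the others are of first order. This mismatch is the origin of statement (III).

The following facts are established in appendix \ref{A:data}.
\begin{enumerate}
\item[(D1)] The data at a point consist of hydrostatic data, together with $Y$ and its symmetrized derivatives. These are algebraically independent. Any values of finitely many hydrostatic data are attained in a hydrostatic configuration on a spatial torus.
\item[(D2)] At first order $E=MY_\parallel+M'Z$, with $M$ an invertible matrix. Consequently $Y_\parallel$ and its derivatives may be traded for $E$ and its derivatives. The remaining data, namely the hydrostatic data and $Z$ with its derivatives, are independent on solutions. We call them the on shell data.
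\end{enumerate}
We denote by $\cI$ the local expressions each of whose monomials contains $Y$ or one of its derivatives, and by $\cI^2$ those with at least two such factors. By (D1), $\cI$ is the set of expressions which vanish on all hydrostatic configurations.

It remains to say when a formal series is non negative. Substitute a real power series in a parameter $\varepsilon$ for every datum, such that a datum of order $k$ is $\mathcal{O}(\varepsilon^k)$. A scalar is non negative if, for every such substitution, the result vanishes or has a positive leading coefficient. As is usual in entropy current analyses \cite{Bhattacharyya2}, a datum is thereby allowed to be smaller than its nominal order. The definition does not depend on the frame or on the choice of independent data, and sums of squares are non negative. A fluid obeys the second law if there is a local $J_S^\mu=su^\mu+\ldots$ whose divergence, expressed in terms of on shell data, is non negative.

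\section{Hydrostatics}
\label{S:hydrostatics}

We will not assume that a partition function exists. Instead we derive it from the second law.

\subsection{The hydrostatic constraints}
\label{SS:constraints}

Suppose that the second law holds. By (A1), $\nabla\cdot(su)=-B\cdot E$ identically at first order, so $\nabla\cdot J_S+B\cdot E$ starts at second order. By (D2) we may write it as $\cD+\mathsf{P}E$, where $\cD$ depends only on on shell data and $\mathsf{P}$ is a differential operator of positive order. Since $\cD$ is the on shell entropy production and does not depend on $E$, it is non negative off shell too.

Integrating by parts, $\mathsf{P}E=(\mathsf{P}^\dagger1)\cdot E+\nabla\cdot R$, and therefore
\begin{equation}
	\nabla\cdot(J_S-R)=\cD-(B-\mathsf{P}^\dagger1)\cdot E\,.
\end{equation}
We take $B-\mathsf{P}^\dagger1$ as our new hydrodynamic variable and rename it $B$. With $N^\mu=J_S^\mu-R^\mu+C^\mu[B]$, equation \eqref{E:Bianchi} gives the off shell identity
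\begin{equation}
\label{E:adiabatic}
	\nabla\cdot N=C\cdot Y+\cD\,.
\end{equation}

Let us show that $\cD\in\cI^2$. First set $Y=0$, and let $\cD_k$ be the lowest order term of $\cD$ which survives. It is pointwise non negative, and it equals $\nabla\cdot N_{k-1}$. Its integral over a hydrostatic configuration on a torus vanishes, so $\cD_k$ vanishes everywhere on that configuration. By (D1) it vanishes identically, and so $\cD\in\cI$.

Next, let $y$ be one component of $Y$ or of its derivatives, and set the other ones to zero. Then $\cD=\ell y+\mathcal{O}(y^2)$, with $\ell$ built from hydrostatic data. If $\ell$ had a lowest non vanishing order $k$, we could arrange that $\ell=c\,\varepsilon^k+\ldots$ with $c\neq0$ and take $y=-c\,\varepsilon^m$ with $m$ large. This would give $\cD=-c^2\varepsilon^{k+m}+\ldots$, a contradiction. Hence $\ell=0$.

We have found that the second law implies
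\begin{equation}
\label{E:H}
	\text{in some frame, \eqref{E:adiabatic} holds with $N$ local and $\cD\in\cI^2$.}\tag{H}
\end{equation}
We refer to \eqref{E:H} as the hydrostatic constraints. It makes no reference to the sign of $\cD$. Whenever it holds, \eqref{E:Bianchi} provides a current
\begin{equation}
\label{E:JS}
	\mathcal{J}^\mu=N^\mu-C^\mu[B]\,,\qquad\nabla\cdot\mathcal{J}=\cD-B\cdot E\,.
\end{equation}
At order zero $\mathcal{J}^\mu-su^\mu=f(T,\mu)u^\mu$ is conserved for arbitrary $\theta$, which forces $f=0$.

\subsection{The generating function}
\label{SS:W}

Given a local scalar $\cW$, let $C_\cW$ be its variation with respect to $\phi$ at fixed $B$,
\begin{equation}
	\delta\big(\sqrt{-g}\,\cW\big)=\sqrt{-g}\,\big(C_\cW\cdot\delta\phi+\nabla\cdot\vartheta(\delta\phi)\big)\,.
\end{equation}
Since $\delta_B$ leaves $B$ fixed, we may take $\delta=\delta_B$ and obtain \cite{HLR}
\begin{equation}
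\label{E:classL}
	\nabla\cdot\big(\beta\,\cW-\vartheta(Y)\big)=C_\cW\cdot Y\,.
\end{equation}
Thus \eqref{E:H} is preserved by adding to $C$ either $C_\cW$ or an element of $\cI$.

In particular, \eqref{E:H} holds for a fluid whose equilibrium currents are obtained from a generating function as in \cite{GGY}. Indeed, Lorentz invariance of that function implies that $\mu_{eq}^{\alpha\beta}$ solves \eqref{E:spinEOM} when $Y=0$. It therefore coincides with $\mu_*^{\alpha\beta}$ there, and $C-C_\cW\in\cI$.

Conversely, assume \eqref{E:H}. We work at a fixed order in derivatives, on a spatial torus, in a gauge with $\beta=\partial_t$ and $\Lambda=0$, so that $Y=\partial_t\phi$. The hydrostatic currents define a one-form on the space of time independent sources,
\begin{equation}
	\alpha=\int d^Dx\sqrt{-g}\;C\big|_{Y=0}\cdot\delta\phi\,.
\end{equation}
Let the sources traverse a closed loop in this space in a time $\tau$, and integrate \eqref{E:adiabatic} over one period. The left hand side gives zero. The first term on the right gives $\oint\alpha+\mathcal{O}(1/\tau)$. The second gives $\mathcal{O}(1/\tau)$, because $\cD=\mathcal{O}(1/\tau^2)$. Hence $\oint\alpha=0$ for all loops, and $\alpha=\delta W$ for some functional $W[g,A,K]$. This is the hydrostatic partition function.

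The contorsion is a tensor, so the path $rK$ with $0\leq r\leq1$ is covariant. Integrating $\alpha$ along it gives the homotopy formula familiar from the calculus of variations,
\begin{equation}
\label{E:homotopy}
	W[g,A,K]-W[g,A,0]=\int d^Dx\sqrt{-g}\,\cW_K\,,\qquad
	\cW_K=\frac12\int_0^1dr\,K_{\lambda\mu\nu}\,S^{\lambda\mu\nu}\big|_{K\to rK}\,.
\end{equation}
The density $\cW_K$ is a local scalar which vanishes at $K=0$. Let $C^\circ=(t|_{K=0},\,J|_{K=0},\,0)$. Setting $K=0$ in \eqref{E:adiabatic} shows that $C^\circ$ is an ordinary fluid which satisfies \eqref{E:H}. Varying \eqref{E:homotopy} shows that $C-C^\circ$ agrees with $C_{\cW_K}$ when $Y=0$. Therefore
\begin{equation}
\label{E:split}
	C=C^\circ+C_{\cW_K}+C_{nh}\,,\qquad C_{nh}\in\cI\,,\qquad t_{nh}\big|_{K=0}=J_{nh}\big|_{K=0}=0\,.
\end{equation}

The partition function of an ordinary fluid may contain Chern-Simons terms, which are not integrals of invariant scalars and whose coefficients must be constant \cite{Banerjee}. Equation \eqref{E:homotopy} shows that torsion adds no term of this kind, at any order and in any dimension. This agrees with the absence of universal chiral torsional transport found at lowest order in \cite{FL}.

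\section{Non hydrostatic terms}
\label{S:nonhydrostatic}

\subsection{Fluid frames}

The decomposition \eqref{E:split} has three redundancies, which we remove in turn.

First, only the integral of $\cW_K$ over hydrostatic configurations matters, since any other change in $\cW_K$ can be absorbed into $C_{nh}$. In appendix \ref{A:counting} we construct scalars $O_i$ with constant coefficients such that, for $Y=0$ and up to a divergence, $\cW_K=\sum_i\chi_i(T,\mu)O_i$ with unique functions $\chi_i$.

Second, we may change frame. A shift $\delta B$ of order $k$ modifies $u_\mu t^{\mu\nu}$ and $u_\mu J^\mu$ at that order by
\begin{equation}
\label{E:frameshift}
	-\delta\epsilon\,u^\nu-(\epsilon+P)\,\delta u^\nu\qquad\text{and}\qquad-\delta n\,.
\end{equation}
By (A1) this is an invertible function of $\delta B$. We use it to cancel $u_\mu t_{nh}^{\mu\nu}$ and $u_\mu J_{nh}^\mu$ order by order. The shifts required lie in $\cI$ and vanish at $K=0$. The same is then true of the changes they induce in $C$, so the form \eqref{E:split} is preserved.

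Third, we may express $C_{nh}$ through on shell data. For this we need to know that hydrostatic configurations are solutions. Start with $Y=0$ and replace $B$ by $B+rX$, with $X$ of compact support, so that $Y=r\delta_X\phi$. Integrating \eqref{E:adiabatic} and keeping terms linear in $r$ gives $\int\sqrt{-g}\,C\cdot\delta_X\phi=0$. By \eqref{E:Bianchi} this means that $E\in\cI$. Hence $E$ is a differential operator acting on $Y$, and by (D2) the part of this operator which acts on $Y_\parallel$ is invertible. We obtain the identity
\begin{equation}
\label{E:Pi}
	Y=\Pi Z+\Pi'E
\end{equation}
with differential operators $\Pi$ and $\Pi'$.

By \eqref{E:Pi}, when an element of $\cI$ is written in terms of on shell data, each of its monomials contains $Z$ or a derivative of $Z$. Rewriting $C_{nh}$ in this way changes $C$ by an operator acting on $E$. By \eqref{E:EOM} it changes $E$ into $(1+\mathsf{R})E$ with $\mathsf{R}$ of positive order, and so leaves the solutions intact. The data which involve $K$ are among the on shell data, so terms which vanished at $K=0$ still do.

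We have arrived at \eqref{E:main}, where $C_{nh}$ has the following form.
\begin{enumerate}
\item[(N1)] It is built from on shell data, and every monomial contains $Z$ or a derivative of $Z$.
\item[(N2)] The components $t_{nh}^{\mu\nu}$ and $J_{nh}^\mu$ are transverse to $u^\mu$ and vanish at $K=0$.
\end{enumerate}
Conversely, if $C^\circ$ satisfies \eqref{E:H}, then by \eqref{E:classL} so does \eqref{E:main}, for any $\chi_i$ and any such $C_{nh}$.

No redundancy is left. Let us call $(t_m,J_m,S_{m-1})$, with subscripts denoting the order, the level $m$ part of $C$. The $O_i$ of order $m$ contribute at level $m$. Suppose that $C$ and $C'$ are equivalent, are of the form \eqref{E:main} with the same $C^\circ$, and have the same coefficients below level $m$. Then, on shell,
\begin{equation}
\label{E:equivalence}
	\big[C'(B+\delta B)-C'(B)\big]+\big[C'(B)-C(B)\big]=0\,,
\end{equation}
where $\delta B$ may be taken to depend on on shell data only. By \eqref{E:frameshift}, $\delta B$ has no terms of order less than $m$. The first bracket therefore does not affect the spin current at order $m-1$, and $S'_{m-1}=S_{m-1}$ on hydrostatic configurations. By \eqref{E:homotopy}, and the integration by parts behind it, the two densities $\sum_i\chi_iO_i$ differ at order $m$ by a divergence. Thus $\chi_i'=\chi_i$ at that order. The level $m$ part of the second bracket is now that of $C'_{nh}-C_{nh}$. By (N2) and \eqref{E:frameshift}, $\delta B$ vanishes at order $m$ as well. Then \eqref{E:equivalence}, (N1) and (D2) give $C'_{nh}=C_{nh}$ at level $m$. By induction on $m$ all coefficients agree.

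\subsection{Counting the constitutive relations}

We can now enumerate the coefficients using characters of $O(D)$. For $\rho\in O(D)$ let $v$, $v_S$ and $v_A$ be the characters of a vector, a symmetric tensor including its trace, and an antisymmetric tensor. Let $q$ keep track of the order, and define
\begin{equation}
	p=\frac{1}{\det(1-q\rho)}\,,\qquad\mathsf{k}=(1+v)(v+v_A)\,,\qquad
	\PE[f]=\exp\sum_{j\geq1}\frac{f(q^j,\rho^j)}{j}\,.
\end{equation}
Here $p$ generates symmetrized spatial derivatives, $\mathsf{k}$ is the character of the contorsion, and $\PE$ generates products. From the list in appendix \ref{A:data}, the hydrostatic data have the character $h$ and the remaining on shell data have the character $z$, where
\begin{align}
\begin{split}
\label{E:characters}
	h^\circ&=2(p-1)+2\Big(vp-\frac{p-1}{q}\Big)+\Big(v_Sp-v\,\frac{p-1}{q}+v_A\Big)\,,\qquad h=h^\circ+q\,\mathsf{k}\,p\,,\\
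	z^\circ&=\frac{q\,(v_S+v)\,p}{1-q}\,,\qquad z=z^\circ+\frac{q^2\,\mathsf{k}\,p}{1-q}\,.
\end{split}
\end{align}
The numbers of coefficients in $\sum_i\chi_iO_i$, in $S_{nh}$ and in $(t_{nh},J_{nh})$ are generated by
\begin{align}
\begin{split}
\label{E:counts}
	H_\chi&=\big\langle\,p^{-1}\big(\PE[h]-\PE[h^\circ]\big)\big\rangle\,,\\
	H_S&=\big\langle\,\mathsf{k}\,\PE[h]\big(\PE[z]-1\big)\big\rangle\,,\\
	H_{tJ}&=\big\langle(v_S+v)\big(\PE[h](\PE[z]-1)-\PE[h^\circ](\PE[z^\circ]-1)\big)\big\rangle\,.
\end{split}
\end{align}
The brackets denote the normalized average over $O(D)$, with weight $1$ for parity even terms and weight $\det\rho$ for parity odd ones. The last two lines restate (N1) and (N2). The first is derived in appendix \ref{A:counting}. For an uncharged fluid one replaces the two factors of $2$ in $h^\circ$ by $1$, and $v_S+v$ by $v_S$. This completes the derivation of (I).

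\begin{table}[hbt]
\centering
\begin{tabular}{|l|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{Uncharged} & \multicolumn{3}{c|}{Charged}\\
Order & $0$ & $1$ & $2$ & $0$ & $1$ & $2$\\
\hline
$\chi_i$ & $1+1$ & $14+10$ & $82+85$ & $1+1$ & $18+14$ & $134+137$\\
$S_{nh}$ & $0$ & $2+2$ & $67+67$ & $0$ & $4+4$ & $132+132$\\
$t_{nh}$, $J_{nh}$ & $0$ & $0$ & $9+9$ & $0$ & $0$ & $25+25$\\
\hline
Total & $1+1$ & $16+12$ & $158+161$ & $1+1$ & $22+18$ & $291+294$\\
\hline
\end{tabular}
\caption{\label{T:counts}The number of independent functions which spin and torsion add to an ordinary fluid in $d=4$, written as parity even $+$ parity odd. Each is listed at the order where it first enters the currents. A scalar $O_i$ of order $m+1$ enters the spin current at order $m$.}
\end{table}

The lowest orders in $d=4$ are evaluated in appendix \ref{A:counting} and shown in table \ref{T:counts}. Some entries can be checked against earlier work. The parity even coefficient at order zero is $\chi_1^{(1)}$ of \cite{GGY}. That paper lists sixteen second order scalars for the uncharged fluid and six more for the charged one. Once \eqref{E:mueq} is used, two combinations from each set are independent of $K$, which leaves $14$ and $18$. The two even terms in $S_{nh}$ for the uncharged fluid are $\sigma_1$ and $\sigma_2$ of \cite{GGY}. The $4+4$ terms for the charged fluid are the $3+3$ conformal terms displayed in \cite{GKY}, together with two terms proportional to $\theta$.

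\section{Linear response and the entropy current}
\label{S:linear}

\subsection{A Kubo formula for the entropy production}
\label{SS:Kubo}

Assume \eqref{E:H}. Since $\cD\in\cI^2$, inserting \eqref{E:Pi} gives
\begin{equation}
\label{E:Dform}
	\cD=\frac1T\,Z\cdot\tilde QZ+\cD_{>}+\cD_E\,.
\end{equation}
We use orthonormal rest frame components for $Z$, so that the dot product is positive definite. The symmetric matrix $\tilde Q$ depends only on $T$ and $\mu$. The term $\cD_>$ is bilinear in $Z$, and each of its terms has a derivative acting on a $Z$ or a coefficient of positive order. Each term of $\cD_E$ has a factor of $E$ and a further factor of $Z$ or $E$, possibly differentiated. We now show that $\tilde Q$ is an observable, independent of the frame and of $N$.

Take a fluid at rest in flat torsionless space, with $B_0=(\partial_t/T,\,\mu/T)$, and perturb the sources homogeneously,
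\begin{equation}
	\phi=\phi_0+a\,\psi(t)\,,\qquad\psi=(\delta g_{ij},\,\delta A_i,\,\delta K_{\lambda\mu\nu})\,,\qquad B=B_0+a\,b(t)\,.
\end{equation}
Constant $\psi$ and $b$ solve the equations of motion, so the linearized equations contain an overall $\partial_t$. By (A1) the coefficient of $\partial_tb$ in them is invertible. They thus have a unique solution in which $b$ is a power series in $\partial_t$ acting on $\psi$. On it, the components of $\sqrt{-g}\,C$ conjugate to $\psi$ change by $a\,G\psi$, where
\begin{equation}
	G=G_0-L\,\partial_t+\mathcal{O}(\partial_t^2)\,.
\end{equation}
This is the matrix of retarded correlators of $t^{ij}$, $J^i$ and $S^{\lambda\mu\nu}$ at zero momentum, and it is the same for equivalent fluids. With $\partial_t=-i\omega$ we define
\begin{equation}
\label{E:Kubo}
	Q=\frac12\big(L+L^T\big)=\lim_{\omega\to0}\frac{1}{2\omega}\,\mathrm{Im}\big(G+G^T\big)\,.
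\end{equation}

Now set $\psi=\psi_0\cos\omega t$, multiply \eqref{E:adiabatic} by $\sqrt{-g}$ and average over a period, denoting the average by a bar. The left hand side drops out. On the right, $Y=a\,\partial_t\psi/T+a\,\delta_b\phi$. By \eqref{E:Bianchi} the second term contributes $-a\,\overline{\sqrt{-g}\,b\cdot E}$, which is $\mathcal{O}(a^3)$ because $E=\mathcal{O}(a^2)$. We are left with
\begin{equation}
\label{E:work}
	T\,\overline{\cD}=-a^2\,\overline{\partial_t\psi\cdot G\psi}+\mathcal{O}(a^3)\,,
\end{equation}
valid at each order in $\omega$. The $a^2\omega^2$ term on the right is $\frac12a^2\omega^2\,\psi_0\cdot Q\psi_0$. Since $b$ depends only on time, $Z=a\,\partial_t\psi+\mathcal{O}(a^2)$, and by \eqref{E:Dform} the corresponding term on the left is $\frac12a^2\omega^2\,\psi_0\cdot\tilde Q\psi_0$. Therefore
\begin{equation}
\label{E:QQ}
	\tilde Q=Q\,.
\end{equation}

If the second law holds, we may use the non negative $\cD$ of section \ref{SS:constraints}. Evaluate it on the above configuration at $\omega t=\pi/2$, with $a=\omega=\varepsilon$. A datum of order $k$ is then $\mathcal{O}(\varepsilon^k)$, as required, and
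\begin{equation}
	T\,\cD=\varepsilon^4\,\psi_0\cdot Q\psi_0+\mathcal{O}(\varepsilon^5)\,.
\end{equation}
Thus the second law implies $Q\geq0$.

\subsection{The entropy current}
\label{SS:entropy}

Conversely, assume \eqref{E:H} and $Q>0$. On shell $\cD_E$ vanishes. Integrating the other two terms of \eqref{E:Dform} by parts and symmetrizing, we find
\begin{equation}
	\cD=Z\cdot\mathsf{O}Z+\nabla\cdot R_1\,,\qquad\mathsf{O}^\dagger=\mathsf{O}\,.
\end{equation}
Adjoints are taken with respect to $\int\sqrt{-g}\,Z\cdot Z'$. By \eqref{E:QQ}, the order zero part of $\mathsf{O}$ is $Q/T$. Its positive square root $\mathsf{q}$ is a smooth function of $T$ and $\mu$ and commutes with rotations. The operator $\mathsf{U}=\mathsf{q}^{-1}\mathsf{O}\,\mathsf{q}^{-1}-1$ is self adjoint and of positive order. Hence
\begin{equation}
	\Upsilon=\sum_{j=0}^\infty\binom{1/2}{j}\,\mathsf{U}^j\,\mathsf{q}
\end{equation}
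has finitely many terms at each order, and satisfies $\Upsilon^\dagger\Upsilon=\mathsf{O}$. One more integration by parts gives $Z\cdot\mathsf{O}Z=|\Upsilon Z|^2+\nabla\cdot R_2$. With $\mathcal{J}$ from \eqref{E:JS}, we obtain on shell
\begin{equation}
\label{E:square}
	J_S=\mathcal{J}-R_1-R_2\,,\qquad\nabla\cdot J_S=|\Upsilon Z|^2\,.
\end{equation}
The currents $R_1$ and $R_2$ are quadratic in $Z$, so $J_S^\mu=su^\mu+\ldots$, and the second law holds to all orders.

\subsection{An aside on singular matrices}

The gap between $Q\geq0$ and $Q>0$ cannot be closed at any finite order. Let $C^\circ$ be the ideal fluid supplemented by $-\eta\sigma^{\mu\nu}-\zeta\theta\Delta^{\mu\nu}$ in $t^{\mu\nu}$ and by $-\sigma_EV^\mu$ in $J^\mu$, with positive coefficients. Add the spin current
\begin{equation}
	S=-c\,(\mathsf{D}^\dagger)^k\mathsf{D}^k\,\delta_BK\,,\qquad k\geq1\,,
\end{equation}
where $c$ is a constant and $\mathsf{D}$ is the derivative along $u^\mu$, acting on rest frame components. Then \eqref{E:H} holds with
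\begin{equation}
	\cD=\frac{\eta\,\sigma^2+\zeta\theta^2+\sigma_EV^2}{T}+c\,|\mathsf{D}^k\delta_BK|^2\,,
\end{equation}
so the second law holds for $c>0$.

Suppose that it held for $c<0$, with some other $\cD$. Perturb only the contorsion, and write $\cD=a^2\sum_j\omega^jf_j(\omega t)+\mathcal{O}(a^3)$. By \eqref{E:work}, the average of $f_j$ vanishes for $j<2k+2$ and is negative for $j=2k+2$. The first $f_j$ which is not identically zero is therefore negative somewhere. Taking $\omega=\varepsilon$ and $a=\varepsilon^{2k+3}$ contradicts the non negativity of $\cD$. The fluids with $c=\pm1$ agree through order $2k+1$, and exactly one of them obeys the second law. This completes the derivation of (II).

\subsection{The inequalities}

To spell out the conditions on $Q$ we decompose the contorsion as in \cite{GGY},
\begin{multline}
	K_{\lambda\mu\nu}=-u_\lambda\big(2u_{[\mu}k_{\nu]}+K_{\mu\nu}\big)+2u_{[\mu}\Big(\frac{\kappa}{D}\Delta_{\nu]\lambda}+\kappa_{S\,\nu]\lambda}+\kappa_{A\,\nu]\lambda}\Big)\\
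	+\frac{1}{D-1}\Delta_{\lambda[\mu}\cK_{V\,\nu]}+\cK_{A\,\lambda\mu\nu}+\cK_{T\,\lambda\mu\nu}\,,
\end{multline}
and use dots for the corresponding components of $\dot K$. By Schur's lemma $Q$ splits into the blocks listed in table \ref{T:blocks}. In either column, $Q>0$ is equivalent to the positivity of eleven leading principal minors. Three of these are $\zeta$, $\sigma_E$ and $\eta$, and the other eight involve second order coefficients of the spin current.

\begin{table}[hbt]
\centering
\begin{tabular}{|l|c|c|}
\hline
Tensor type & Parity preserving, $d\geq4$ & Parity violating, $d=4$\\
\hline
Scalar & $\theta,\ \dot\kappa$ & $\theta,\ \dot\kappa,\ {*}\dot{\cK}_A$\\
Vector & $V,\ \dot k,\ \dot{\cK}_V$ & $V,\ \dot k,\ \dot{\cK}_V,\ {*}\dot K_{\mu\nu},\ {*}\dot\kappa_A$\\
Symmetric traceless & $\sigma,\ \dot\kappa_S$ & $\sigma,\ \dot\kappa_S,\ {*}\dot{\cK}_T$\\
Antisymmetric & $\dot K_{\mu\nu},\ \dot\kappa_A$ & \\
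Three-form & $\dot{\cK}_A$ & \\
Mixed traceless & $\dot{\cK}_T$ & \\
\hline
\end{tabular}
\caption{\label{T:blocks}The components of $Z$ which are coupled by each block of $Q$. A star denotes dualization with the spatial Levi-Civita tensor.}
\end{table}

Consider the symmetric traceless block of a parity preserving fluid. In this sector $b=0$ by symmetry, so $L$ can be read off from the constitutive relations. Writing the terms with one time derivative of the sources as
\begin{equation}
\label{E:spin2}
	t^{\mu\nu}\supset-\eta\,\sigma^{\mu\nu}-\sigma_1'\,\dot\kappa_S^{\mu\nu}\,,\qquad
	S^{\lambda\mu\nu}\supset2\big(\sigma_1\sigma^{\lambda[\mu}-\lambda_S\,\dot\kappa_S^{\lambda[\mu}\big)u^{\nu]}\,,
\end{equation}
we find $Z\cdot QZ=\eta\,\sigma^2+(\sigma_1'-\sigma_1)\,\sigma\cdot\dot\kappa_S+\lambda_S\,\dot\kappa_S^2$. The second law thus requires
\begin{equation}
\label{E:newineq}
	\eta\geq0\,,\qquad\lambda_S\geq0\,,\qquad(\sigma_1-\sigma_1')^2\leq4\eta\,\lambda_S\,.
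\end{equation}

This disproves the conjecture of \cite{GGY}. Take an ideal fluid, add viscous terms with $\eta>0$ and $\zeta>0$, and add the remaining terms of \eqref{E:spin2}. All the additions vanish in equilibrium, so the fluid is compatible with the partition function $\cW=P$ to all orders. Yet it has no entropy current if $\lambda_S<0$, or if $\sigma_1\neq0$ and $\sigma_1'=\lambda_S=0$. Terms of third or higher order do not affect $Q$ and cannot repair this.

There are two restricted senses in which the conjecture is correct.

First, suppose that \eqref{E:H} holds and that $\eta$, $\zeta$ and $\sigma_E$ are positive. Add $-\lambda(T,\mu)\dot K$ to the rest frame components of the spin current. This preserves \eqref{E:H} and adds $\lambda|\dot K|^2$ to $Z\cdot QZ$. By a Schur complement argument, $Q>0$ for $\lambda$ large enough. The new term is of second order and vanishes without torsion. So every choice of generating function and of first order non hydrostatic terms with positive viscosities and conductivity extends to a fluid which obeys the second law at all orders.

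Second, the torsionless spin current is not constrained at any order. Let $C^\circ$ obey the second law, in the frame of section \ref{SS:constraints}, and let $S_0^{\lambda\mu\nu}$ be any local expression independent of $K$ and antisymmetric in its last two indices. For $\cW=\frac12K_{\lambda\mu\nu}S_0^{\lambda\mu\nu}$, the fluid $C^\circ+C_\cW$ has spin current $S_0$. By \eqref{E:classL} it has the same non negative $\cD$ as $C^\circ$. This completes the derivation of (III).

The necessity of $Q\geq0$ is the hydrodynamic counterpart of the positivity of spectral functions. It was already noted in \cite{GGY} that spectral functions of the spin density involve second order coefficients. Related inequalities arise when the spin chemical potential is an independent field of order zero \cite{Daher}. What \eqref{E:square} adds is that, away from singular $Q$, nothing else is required.

We have not imposed Onsager relations. With time reversal invariance they set $\sigma_1'=\sigma_1$, since $\kappa_S$ is odd under time reversal and $g_{ij}$ is even. Other off diagonal entries of $Q$ survive. For instance, a parity violating fluid in $d=4$ may develop a spin density $\frac12\epsilon_{ijk}S^{0jk}=-\gamma V_i$ in response to an electric field. Both $A_i$ and $K_{0jk}$ are odd under time reversal, so the Onsager relation and $Q\geq0$ give $\gamma^2\leq\sigma_E\lambda_K$, with $\lambda_K$ the diagonal entry of $Q$ belonging to $\frac12\epsilon^{ijk}K_{0jk}$.

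\section{Anomalous fluids}
\label{S:anomalies}

In even dimensions $d\geq4$ the equations of motion may take the form $E=\mathfrak{a}$, with $\mathfrak{a}$ the covariant anomalies. We take $\mathfrak{a}$ to be built from $F$ and the torsion free curvature. This is a choice of counterterm, because the characteristic forms of two connections differ by the exterior derivative of a covariant form. Then $\mathfrak{a}$ is independent of $K$ and is at least of second order.

We need one known result \cite{JLY,HLR}. There are local currents $C_{\mathfrak{a}}=(t_{\mathfrak{a}},J_{\mathfrak{a}},0)$ and $N_{\mathfrak{a}}$, of positive order and independent of $K$, such that
\begin{equation}
\label{E:classA}
	\nabla\cdot N_{\mathfrak{a}}=C_{\mathfrak{a}}\cdot Y+B\cdot\mathfrak{a}
\end{equation}
off shell, and such that $E[C_{\mathfrak{a}}]=\mathfrak{a}$ on hydrostatic configurations.

Using $E-\mathfrak{a}$ in place of $E$ in section \ref{SS:constraints} adds $B\cdot\mathfrak{a}$ to the right hand side of \eqref{E:adiabatic}. Subtracting \eqref{E:classA}, we see that $C-C_{\mathfrak{a}}$ obeys \eqref{E:adiabatic} with the same $\cD$. Section \ref{S:hydrostatics} therefore applies to $C-C_{\mathfrak{a}}$, and we include $C_{\mathfrak{a}}$ in $C^\circ$. Since $E$ is linear in the currents, $E[C]-\mathfrak{a}=E[C-C_{\mathfrak{a}}]+(E[C_{\mathfrak{a}}]-\mathfrak{a})$ lies in $\cI$. Thus \eqref{E:Pi} holds with $E-\mathfrak{a}$ in place of $E$, and sections \ref{S:nonhydrostatic} and \ref{SS:entropy} go through.

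The only other change is an extra term $B\cdot\mathfrak{a}$ in the average leading to \eqref{E:work}. The anomaly contains a wedge product of at least two curvature two-forms. On a homogeneous background each of them is proportional to $dt$ at first order in $a$, so $\mathfrak{a}=\mathcal{O}(a^3)$ and \eqref{E:work} is unchanged. Statements (I)--(III) thus hold for anomalous fluids, and the anomaly fixes none of the coefficients counted in \eqref{E:counts}.

\section{Conformal fluids}
\label{S:conformal}

A conformal fluid has $\zeta=0$, so its matrix $Q$ is singular. The degeneracy is due to a symmetry and can be removed. Suppose that Weyl rescalings map solutions to solutions, where the contorsion may shift by a gradient of the scale factor as in \cite{GGY}. Assume \eqref{E:H}, and assume that $Q\geq0$ with $\theta$ as its only null direction.

Every solution can be rescaled to one with constant temperature $T_*$, by passing to the metric $\tilde g=(T/T_*)^2g$. This map respects the derivative expansion. On shell, one component of \eqref{E:Pi} expresses $u\cdot\nabla T$ as an operator acting on $Z$. By the conformal ideal fluid equations, the coefficient of $\theta$ in this operator at order zero is $-T/D$. On solutions with constant $T$ we may therefore solve for $\theta$ as an operator acting on the other components $Z'$ of $Z$.

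After this substitution, $\cD$ has the form \eqref{E:Dform} in terms of $Z'$. Because $\theta$ is a null direction, its leading matrix is the restriction of $Q$ to $Z'$, which is positive definite. Section \ref{SS:entropy} provides a current $\tilde J_S$ with $\tilde\nabla\cdot\tilde J_S=|\Upsilon Z'|^2$. In the original metric we define $J_S^\mu=(T/T_*)^d\tilde J_S^\mu$. It starts with $su^\mu$ and satisfies
\begin{equation}
	\nabla\cdot J_S=(T/T_*)^d\,|\Upsilon Z'|^2\,.
\end{equation}
So conformal fluids with no further degeneracy obey the second law to all orders.

\section{Summary and discussion}
\label{S:discussion}

We have extended the constitutive relations of \cite{GGY,GKY} to all orders in derivatives and to all dimensions $d\geq3$, allowing for charge, parity violation and anomalies. The role of the second law is summarized by
\begin{equation}
	\eqref{E:H}\ \text{and}\ Q>0\quad\Longrightarrow\quad\text{second law}\quad\Longrightarrow\quad\eqref{E:H}\ \text{and}\ Q\geq0\,.
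\end{equation}
The general solution of \eqref{E:H} is \eqref{E:main}. We have not reclassified its ordinary part $C^\circ$, for which we refer to \cite{HLR,Jain}.

The reason that the criterion differs from that of an ordinary fluid is simple. Inequalities are attached to the rates of change of the sources, whatever order we assign to the sources themselves. The contorsion is of first order, so its rate of change is of second order and its square first enters the entropy production at fourth order. Fourth order terms such as $(\nabla\sigma)^2$ can be adjusted by redefining the entropy current. By \eqref{E:work}, the coefficient of $\dot K^2$ measures the work done on the fluid and cannot be adjusted.

Our results concern formal derivative expansions, and make no claim about convergence, causality or stability. Assumption (A2) excludes the dynamical spin limit of \cite{GGY0} and the regime of parametrically slow spin relaxation of \cite{Hongo}. In those cases the spin density is a true degree of freedom and a separate analysis is needed. Finally, microscopic time reversal and unitarity impose relations beyond the second law. The basis \eqref{E:main} should be a convenient one in which to work them out.

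\appendix

\section{The independent data}
\label{A:data}

Choose coordinates and a gauge such that $\beta=\partial_t$ and $\Lambda=0$. The sources are then arbitrary, $Y=\partial_t\phi$, and we may write
\begin{equation}
	ds^2=-\frac{(dt+w_idx^i)^2}{T^2}+\gamma_{ij}dx^idx^j\,,\qquad A=\frac{\mu}{T}\,(dt+w_idx^i)+\hat A_idx^i\,.
\end{equation}
The residual freedom consists of time independent spatial diffeomorphisms, shifts $t\to t+f(x)$ and time independent gauge transformations. Around a given point we use them, order by order in $x^i$, to put $\gamma$ in normal coordinates and $w$ and $\hat A$ in radial gauge on the slice $t=0$. This fixes them up to a rigid rotation. A local expression is then a rotation covariant series in the remaining Taylor coefficients of $\phi$, and these are independent.

The Taylor coefficients with at least one time derivative agree with the symmetrized derivatives of $Y$, up to powers of $T$ and products of lower order data. Here we decompose tensors with respect to $u^\mu$ and project their derivatives accordingly. The purely spatial Taylor coefficients are those of a hydrostatic configuration. In the same sense they agree with the independent components of
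\begin{enumerate}
\item the spatial derivatives of $T$ and of $\mu/T$,
\item the field strengths $dw$ and $d\hat A$ and their spatial derivatives,
\item the curvature of $\gamma$ and its spatial derivatives,
\item the rest frame components of $K$ and their spatial derivatives.
\end{enumerate}
Together with $T$ and $\mu$, these are the hydrostatic data. We extend them covariantly to $Y\neq0$, such that the first three types are independent of $K$ and the last is linear in $K$. Two such extensions differ by an element of $\cI$. All these changes of variables are triangular and hence invertible. To realize given values on a torus, one multiplies the deviation of a Taylor polynomial from its value at the point by a cutoff function of small support. This proves (D1).

The characters \eqref{E:characters} follow from this list. A scalar contributes $p-1$. A gauge field contributes its Taylor coefficients $vp$, less those of the gauge parameter, $(p-1)/q$. The metric contributes $v_Sp-v(p-1)/q$, to which $v_A$ is added since rigid rotations are not fixed. The contorsion contributes $q\,\mathsf{k}\,p$. For $Z$, the factor $1/(1-q)$ accounts for time derivatives.

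At first order, $E=0$ is equivalent to
\begin{equation}
	u\cdot\nabla\epsilon+(\epsilon+P)\theta=0\,,\quad
	u\cdot\nabla n+n\theta=0\,,\quad
	(\epsilon+P)\,\mathcal{A}_\mu+nV_\mu=0\,,
\end{equation}
where $\mathcal{A}_\mu=u\cdot\nabla u_\mu+\Delta_\mu{}^\nu\nabla_\nu\ln T$. Up to non zero factors, the components of $Y_\parallel$ are $u\cdot\nabla T$, $u\cdot\nabla(\mu/T)$ and $\mathcal{A}_\mu$. Hence $M$ is invertible by (A1). The $k$th symmetrized derivative of $E$ equals $M$ times that of $Y_\parallel$, plus derivatives of $Z$, products of lower order data and terms of higher order. This relation can be inverted iteratively, which proves (D2).

\section{Hydrostatic scalars}
\label{A:counting}

\subsection{A basis modulo divergences}

Let $\mathcal{M}$ be the space of polynomials with constant coefficients in the four types of data of appendix \ref{A:data} which contain at least one factor of the fourth type. The spatial covariant derivative of a datum is a linear combination of data plus products. Keeping the linear part defines commuting derivations $\partial_i$ of $\mathcal{M}$, which make it a graded module over $\mathcal{R}=\mathbb{R}[\partial_1,\ldots,\partial_D]$.

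This module is free. The data of the fourth type form a free module, because the contorsion obeys no differential identity. The tensor product of a free module with any module, with $\partial_i$ acting by the Leibniz rule, is free. Symmetric powers are direct summands of tensor powers, and a direct summand of a positively graded free $\mathcal{R}$-module is free. Consequently
\begin{equation}
	\mathcal{M}\cong\mathcal{R}\otimes\mathcal{M}_0\,,
\end{equation}
where $\mathcal{M}_0$ is an $O(D)$ invariant complement of $\sum_i\partial_i\mathcal{M}$, graded by the order and by the number of factors. Freeness also implies that the Koszul complex of $\mathcal{M}$-valued forms, with differential $d_0=dx^i\partial_i$, is exact below the top degree. It remains so after taking rotation invariants and allowing coefficients which depend on $T$ and $\mu$.

We choose the $O_i$ to be a homogeneous basis for the $SO(D)$ invariants in $\mathcal{M}_0$. The character of $\mathcal{M}$ is $\PE[h]-\PE[h^\circ]$ and that of $\mathcal{R}$ is $p$, which gives $H_\chi$ in \eqref{E:counts}.

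It remains to pass from $d_0$ to the true exterior derivative $d$. In a hydrostatic configuration $\sqrt{-g}=\sqrt\gamma/T$, so a scalar $\cW$ is a divergence precisely when the spatial top form $T^{-1}\cW\,\mathrm{vol}_\gamma$ is $d$ of a local form. The difference $d-d_0$ comes from derivatives of the coefficient functions and from the products dropped above. It strictly increases the number of factors, and at a fixed order this number is bounded.

Given a top form, write its part with the fewest factors as $\sum_if_iO_i\,\mathrm{vol}_\gamma+d_0\xi$, and subtract $\sum_if_iO_i\,\mathrm{vol}_\gamma+d\xi$. The remainder has more factors. Iterating, we find that the $O_i$ span.

Suppose next that $\sum_if_iO_i\,\mathrm{vol}_\gamma=d\xi$, and let $\xi_m$ be the part of $\xi$ with the smallest number $m$ of factors. The $f_i$ of terms with fewer than $m$ factors vanish. Since $\mathcal{M}_0$ is a complement, so do those with $m$ factors, and $d_0\xi_m=0$. By exactness $\xi_m=d_0\xi'$, and replacing $\xi$ by $\xi-d\xi'$ increases $m$. Iterating, all $f_i$ vanish, so the $O_i$ are independent.

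\subsection{The lowest orders in four dimensions}

Let $[j]$ be the spin $j$ representation of $O(3)$ which is even under inversion, and let $\pi$ be the pseudoscalar, with $\pi^2=1$. Then $v=\pi[1]$ and
\begin{equation}
	\mathsf{k}=(1+\pi)\big([0]+2[1]+[2]\big)\,.
\end{equation}
Set $c=1$ for an uncharged fluid and $c=2$ for a charged one. The lowest terms of \eqref{E:characters} are
\begin{align}
\begin{split}
	h_1^\circ&=c\,(1+\pi)[1]\,,\qquad h_2^\circ=(c+1)\big([0]+[2]\big)+c\,\pi\big([1]+[2]\big)\,,\\
	z_1&=[0]+[2]+(c-1)\,\pi[1]\,,\qquad z_2=(1+v)\,z_1+\mathsf{k}\,.
\end{split}
\end{align}
Expanding \eqref{E:counts} and extracting the spin zero components gives table \ref{T:details}. Its entries add up to those of table \ref{T:counts}.

\begin{table}[hbt]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
Term & Representation & $c=1$ & $c=2$\\
\hline
$H_\chi$ at $q$ & $\mathsf{k}$ & $1+1$ & $1+1$\\
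\hline
$H_\chi$ at $q^2$ & $\mathsf{k}\,h_1^\circ$ & $4+4$ & $8+8$\\
 & $\Sym^2\mathsf{k}$ & $10+6$ & $10+6$\\
\hline
$H_\chi$ at $q^3$ & $\mathsf{k}\,(h_2^\circ+\Sym^2h_1^\circ)$ & $15+15$ & $44+44$\\
 & $h_1^\circ\,\Sym^2\mathsf{k}$ & $23+23$ & $46+46$\\
 & $v\,\Lambda^2\mathsf{k}$ & $13+16$ & $13+16$\\
 & $\Sym^3\mathsf{k}$ & $31+31$ & $31+31$\\
\hline
$H_S$ at $q$ & $\mathsf{k}\,z_1$ & $2+2$ & $4+4$\\
\hline
$H_S$ at $q^2$ & $\mathsf{k}\,z_2$ & $19+19$ & $25+25$\\
 & $\mathsf{k}\,\Sym^2z_1$ & $4+4$ & $11+11$\\
 & $\mathsf{k}\,z_1(h_1^\circ+\mathsf{k})$ & $44+44$ & $96+96$\\
\hline
$H_{tJ}$ at $q^2$ & $z_1\,\mathsf{k}\,(1+z_1)$ & $9+9$ & $25+25$\\
\hline
\end{tabular}
\caption{\label{T:details}The number of scalars $+$ pseudoscalars in each representation contributing to \eqref{E:counts}.}
\end{table}

\begin{thebibliography}{99}

\bibitem{Bhattacharyya} S.~Bhattacharyya, \emph{Entropy current and equilibrium partition function in fluid dynamics}, JHEP 08 (2014) 165, arXiv:1312.0220.

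\bibitem{Banerjee} N.~Banerjee, J.~Bhattacharya, S.~Bhattacharyya, S.~Jain, S.~Minwalla and T.~Sharma, \emph{Constraints on fluid dynamics from equilibrium partition functions}, arXiv:1203.3544.

\bibitem{Jensen} K.~Jensen, M.~Kaminski, P.~Kovtun, R.~Meyer, A.~Ritz and A.~Yarom, \emph{Towards hydrodynamics without an entropy current}, arXiv:1203.3556.

\bibitem{HLR} F.~M.~Haehl, R.~Loganayagam and M.~Rangamani, \emph{Adiabatic hydrodynamics: The eightfold way to dissipation}, JHEP 05 (2015) 060, arXiv:1502.00636.

\bibitem{Jain} A.~Jain, \emph{A theory of non-Abelian superfluid dynamics}, arXiv:1610.05797.

\bibitem{GloriosoLiu} P.~Glorioso and H.~Liu, \emph{The second law of thermodynamics from symmetry and unitarity}, arXiv:1612.07705.

\bibitem{STAR} STAR Collaboration, \emph{Global $\Lambda$ hyperon polarization in nuclear collisions}, Nature 548 (2017) 62, arXiv:1701.06657.

\bibitem{Hattori} K.~Hattori, M.~Hongo, X.-G.~Huang, M.~Matsuo and H.~Taya, \emph{Fate of spin polarization in a relativistic fluid: An entropy-current analysis}, arXiv:1901.06615.

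\bibitem{LSY} S.~Li, M.~A.~Stephanov and H.-U.~Yee, \emph{Non-dissipative second-order transport, spin, and pseudo-gauge transformations in hydrodynamics}, arXiv:2011.12318.

\bibitem{GGY0} A.~D.~Gallegos, U.~G\"ursoy and A.~Yarom, \emph{Hydrodynamics of spin currents}, SciPost Phys. 11 (2021) 041, arXiv:2101.04759.

\bibitem{Hongo} M.~Hongo, X.-G.~Huang, M.~Kaminski, M.~Stephanov and H.-U.~Yee, \emph{Relativistic spin hydrodynamics with torsion and linear response theory for spin relaxation}, arXiv:2107.14231.

\bibitem{Biswas} R.~Biswas, A.~Daher, A.~Das, W.~Florkowski and R.~Ryblewski, \emph{Relativistic second-order spin hydrodynamics: An entropy-current analysis}, arXiv:2304.01009.

\bibitem{Daher} A.~Daher, X.-L.~Sheng, D.~Wagner and F.~Becattini, \emph{Dissipative currents and transport coefficients in relativistic spin hydrodynamics}, arXiv:2503.03713.

\bibitem{ArmasJain} J.~Armas and A.~Jain, \emph{Thermodynamics of ideal spin fluids and pseudo-gauge ambiguity}, arXiv:2601.14421.

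\bibitem{GGY} A.~D.~Gallegos, U.~G\"ursoy and A.~Yarom, \emph{Hydrodynamics, spin currents and torsion}, JHEP 05 (2023) 139, arXiv:2203.05044.

\bibitem{GKY} D.~Gallegos, R.~Klein and A.~Yarom, \emph{Spin density from second order transport in fluids}, arXiv:2609.23399.

\bibitem{Liu} I-S.~Liu, \emph{Method of Lagrange multipliers for exploitation of the entropy principle}, Arch. Rational Mech. Anal. 46 (1972) 131.

\bibitem{Loganayagam} R.~Loganayagam, \emph{Anomaly induced transport in arbitrary dimensions}, arXiv:1106.0277.

\bibitem{JainThesis} A.~Jain, \emph{A universal framework for hydrodynamics}, PhD thesis, Durham University (2018).

\bibitem{HLMM} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{Hilbert series and operator bases with derivatives in effective field theories}, arXiv:1507.07240; \emph{Operator bases, $S$-matrices, and their partition functions}, arXiv:1706.08520.

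\bibitem{Bhattacharyya2} S.~Bhattacharyya, \emph{Constraints on the second order transport coefficients of an uncharged fluid}, arXiv:1201.4654.

\bibitem{FL} Y.~Ferreiros and K.~Landsteiner, \emph{On chiral responses to geometric torsion}, arXiv:2011.10535.

\bibitem{JLY} K.~Jensen, R.~Loganayagam and A.~Yarom, \emph{Anomaly inflow and thermal equilibrium}, JHEP 05 (2014) 134, arXiv:1310.7024.

\end{thebibliography}

\end{document}
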